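\documentclass[leqno]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\infl}{\mathrm{inf}}
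\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\RCyc}{\mathbb{R}\mathrm{CycSp}}
\newcommand{\UR}{\mathcal{U}_{\mathbb{R}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hp}{h_{C_2}\mu_p}
\newcommand{\hinf}{h_{C_2}\mu_{p^\infty}}
\newcommand{\tp}{t_{C_2}\mu_p}

\title[Two theories of real $p$-cyclotomic spectra]{A short proof of the comparison between two theories of real $p$-cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quigley and Shah proved that genuine and Borel real $p$-cyclotomic spectra agree when the underlying spectrum is bounded below, and that the two resulting versions of real topological cyclic homology then agree as genuine $C_2$-spectra. We give a short proof that treats all primes at once. The homotopical input is the nilpotence of one Euler class. The categorical input is that a contraction of a tower of spaces has a contractible space of fixed points. We use neither the Tate orbit lemma nor the reconstruction of $G$-spectra from their geometric fixed points.
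\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the comparison theorem of Quigley and Shah \cite{QS19} for real $p$-cyclotomic spectra. We first recall the theorem on which theirs is modeled. Fix a prime $p$, and let $\mu_{p^n}$ be the group of $p^n$th roots of unity, for $0\le n\le\infty$.

A $p$-cyclotomic structure can be specified in two ways. One may give a genuine $\mu_{p^\infty}$-spectrum $X$ and an equivalence $\Phi^{\mu_p}X\simeq X$, or one may give only a spectrum $X$ with $\mu_{p^\infty}$-action and an equivariant map $X\to X^{t\mu_p}$. Nikolaus and Scholze showed that the passage from the first kind of data to the second is an equivalence on bounded below objects, and that it preserves topological cyclic homology there \cite[Thms.~II.4.10 and II.6.3]{NS18}.

\subsection{Real $p$-cyclotomic spectra}

In the real theory, which goes back to H{\o}genhaven \cite{Hog16} in its genuine form, the cyclic groups are replaced by the dihedral groups $D_{2p^n}=\mu_{p^n}\rtimes C_2$. The Borel form discards the genuine structure at rotations and retains it at reflections. The following definitions are those of \cite{QS19}. Their ingredients are recalled in \S\S\ref{sec:recoll}--\ref{sec:theories}.

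\begin{dfn}[See Def.~\ref{dfn:theories}]
The $\infty$-category $\RCyc_p^{\gen}$ of \emph{genuine real $p$-cyclotomic spectra} has as objects the genuine $D_{2p^\infty}$-spectra $X$ equipped with an equivalence $\Phi^{\mu_p}X\simeq X$.

The $\infty$-category $\RCyc_p$ of \emph{(Borel) real $p$-cyclotomic spectra} has as objects the genuine $C_2$-spectra $b$ with twisted $\mu_{p^\infty}$-action equipped with an equivariant map $\varphi\colon b\to b^{\tp}$ to the parametrized Tate construction.
\end{dfn}

The two are related by a forgetful functor $\UR\colon\RCyc_p^{\gen}\to\RCyc_p$, and each has its own real topological cyclic homology functor with values in $\Sp^{C_2}$. Call an object \emph{underlying bounded below} if its underlying nonequivariant spectrum is bounded below.

\begin{thm}[Quigley--Shah; see Thm.~\ref{thm:main} and Cor.~\ref{cor:TCR}]\label{thm:intro}
The functor $\UR$ restricts to an equivalence between the full subcategories of underlying bounded below objects. For every underlying bounded below $X\in\RCyc_p^{\gen}$, there is a canonical equivalence of genuine $C_2$-spectra
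\[ \TCR^{\gen}(X,p)\simeq\TCR(\UR X,p). \]
\end{thm}

Nothing is assumed about the fixed points of reflections, and nothing is $p$-completed.

\subsection{Methods of proof}

The proof in \cite{QS19} has a computational half and a categorical half. The first is the dihedral Tate orbit lemma, which builds on the Tate orbit lemma \cite[Lem.~I.2.1]{NS18} and on formulas for geometric fixed points in terms of generalized Tate constructions. It is proved separately for odd $p$ and for $p=2$, where it uses an explicit free resolution over $\mathbb{F}_2[D_8]$. The second describes dihedral spectra as a right-lax limit, following \cite{AMGR17}, compares $1$-generated and extendable objects in such limits, and then exchanges an equalizer for a lax equalizer. The later account \cite{QS21}, which also treats the integral theory, again passes through the dihedral Tate orbit lemma. We know of no other proof of Thm.~\ref{thm:intro}.

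We replace both halves. Let $\Gamma$ be the family of subgroups of $D_{2p^n}$ that contain no nontrivial rotation. Let $\lambda$ be the standard representation on $\CC$, and let $\lambda_1$ be its pullback along the $p$th power map.

\begin{enumerate}[leftmargin=5ex]
\item \emph{If $X$ is underlying bounded below, then $X\otimes E\Gamma_+$ is complete with respect to the Euler class of $\lambda_1$} (Thm.~\ref{thm:complete}). On the singular set of $E\Gamma$ this class is null, because $\lambda_1$ has a nowhere vanishing section there. On the free part a Postnikov argument reduces us to integral cohomology, where the class is $p$ times the Euler class of $\lambda$ and is therefore nilpotent. This handles all $p$ and all $n$ together.
\item \emph{The genuine lifts of an underlying bounded below Borel object are the fixed points of a contraction} (\S\ref{sec:proof}). By (1), a lift to $D_{2p^{n-1}}$ of the twisted action, together with $\varphi$, determines a lift to $D_{2p^n}$. There is only one lift to $D_2=C_2$, so the space of fixed points is contractible.
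\end{enumerate}

The argument occupies \S\ref{sec:comparison}. From equivariant stable homotopy theory it uses only the general facts in Rec.~\ref{rec:facts}, none of which involves a boundedness condition. It uses no result of \cite{QS19} or \cite{QS21}.

\begin{rem}
Several of the ideas have earlier sources. For cyclic groups, Nikolaus and Scholze isolate the completeness statement of Cor.~\ref{cor:complete} and deduce it from the Tate orbit lemma \cite[\S II.6]{NS18}. They then construct a right adjoint to the forgetful functor by iterating a pullback \cite[\S II.5]{NS18}. Our contraction is a fiberwise form of that operation, although we do not iterate it or construct an adjoint. The divisibility in (1) is the twisted form of a classical fact about inflation in the cohomology of cyclic groups, and the use of Euler classes to detect nilpotence for a family is as in \cite[\S2.1]{MNN19}. Separating the singular set of $E\Gamma$ amounts to the pushout of L\"uck and Weiermann \cite{LW12}. Dotto, Moi, and Patchkoria \cite{DMP21} used that pushout, at H{\o}genhaven's suggestion, to compute the geometric fixed points of $\TCR$. Finally, Lem.~\ref{lem:contraction} is a homotopical version of the fixed point theorem for contractive maps of towers of sets \cite{BMSS12}, and its proof uses the familiar ``rolling rule'' for fixed points.
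\end{rem}

\subsection{Conventions and notation}

\begin{itemize}[leftmargin=4ex]
\item We work with $\infty$-categories, and all limits and fibers are homotopy invariant. Spaces are allowed to be large. We write $\Ar(\mathcal{C})=\Fun(\Delta^1,\mathcal{C})$.
\item The equalizer $\Eq(f,g)$ of two parallel functors, or maps of spaces, consists of the pairs $(x,\,fx\simeq gx)$. We put $\Fix(f)=\Eq(\id,f)$.
\item For a finite group $G$, we write $\Sp^G$ for genuine $G$-spectra, with smash product $\otimes$ and internal hom $F(-,-)$. For $N$ normal, $\Psi^N$ and $\Phi^N$ are the categorical and geometric fixed points, with values in $\Sp^{G/N}$.
\item For a real representation $V$, we write $S(V)$ for its unit sphere and $a_V\colon S^0\to S^V$ for the cofiber of $S(V)_+\to S^0$. This map is null if $V^G\neq0$.
\end{itemize}

\section{The $\Gamma$-recollement on dihedral spectra}\label{sec:recoll}

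In this section we fix notation and state the standard facts that we need.

\begin{setup}
We regard $D_{2p^n}$ as the group of rotations $z\mapsto\zeta z$ and reflections $z\mapsto\zeta\bar z$ of $\CC$, with $\zeta\in\mu_{p^n}$. Let $\pi$ be the homomorphism that replaces $\zeta$ by $\zeta^p$. For $n\geq1$ it identifies $D_{2p^n}/\mu_p$ with $D_{2p^{n-1}}$. Let $\lambda=\lambda_0$ be the real representation $\CC$, and let $\lambda_k$ be its pullback along $\pi^k$.

Let $\Gamma$ be the family of subgroups that meet $\mu_{p^n}$ trivially. The product of two distinct reflections is a nontrivial rotation, so $\Gamma$ consists of the trivial group and the groups generated by one reflection. These are exactly the subgroups that fix a nonzero vector of $\lambda$. Hence the cofiber $\widetilde{E\Gamma}$ of $E\Gamma_+\to S^0$ is $S^{\infty\lambda}$.
\end{setup}

\begin{dfn}
A $G$-spectrum $X$ is \emph{$V$-complete} if
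\[ F(S^{\infty V},X)\simeq\lim_k\,(S^{-kV}\otimes X) \]
vanishes. Here the transition maps are induced by $a_V$.
\end{dfn}

If two terms of a cofiber sequence are $V$-complete, then so is the third. A $D_{2p^n}$-spectrum is $\lambda$-complete exactly when it is \emph{$\Gamma$-complete}, that is, when $X\to F(E\Gamma_+,X)$ is an equivalence.

For $0\le n<\infty$, put
\[ \cG_n=\Sp^{D_{2p^n}},\qquad \cB_n=\Fun_{C_2}(B^t_{C_2}\mu_{p^n},\underline{\Sp}^{C_2}). \]
Objects of $\cB_n$ are called $C_2$-spectra with twisted $\mu_{p^n}$-action. To unwind the definition, let $\cO_\Gamma$ be the category of $D_{2p^n}$-orbits with stabilizers in $\Gamma$. Then $B^t_{C_2}\mu_{p^n}$ is $\cO_\Gamma^{\op}$, left fibered over $\cO_{C_2}^{\op}$ by passage to $\mu_{p^n}$-orbits. Each $H\in\Gamma$ maps isomorphically to its image in $C_2$. A $C_2$-functor as above is therefore a compatible family of $H$-spectra:
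\[ \cB_n\simeq\lim_{D_{2p^n}/H\,\in\,\cO_\Gamma^{\op}}\Sp^H. \]
Restriction to the subgroups in $\Gamma$ defines a functor $j^*\colon\cG_n\to\cB_n$. It is an equivalence for $n=0$, since then $\Gamma$ contains every subgroup.

\begin{rec}\label{rec:facts}
We use the following facts. In (b) and (c) we take $n\ge1$.
\begin{enumerate}[label=(\alph*),leftmargin=5ex]
\item For any family of subgroups of a finite group, restriction identifies the complete spectra with the limit of the $\Sp^H$ over the orbit category of the family \cite[\S6]{MNN17}. Thus $j^*$ has a fully faithful right adjoint $j_*$ whose image is the $\Gamma$-complete spectra, and $j_*j^*X\simeq F(E\Gamma_+,X)$.
\item The functor $\Phi=\Phi^{\mu_p}\colon\cG_n\to\cG_{n-1}$ is symmetric monoidal, and on suspension spectra it is given by $\mu_p$-fixed points. It has a fully faithful right adjoint $i_*$, and $i_*\Phi X\simeq X\otimes\widetilde{E\Gamma}$. See \cite[\S II.9]{LMS86} and \cite[Prop.~II.2.14]{NS18}.
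\item The fracture square classifies objects and morphisms. That is, the functor
\[ \cG_n\longrightarrow\cB_n\times_{\Phi j_*,\,\cG_{n-1},\,\mathrm{ev}_1}\Ar(\cG_{n-1}),\qquad X\longmapsto(j^*X,\ \Phi X\to\Phi j_*j^*X) \]
is an equivalence. This is the general description of a recollement by its gluing functor \cite[\S A.8]{HA}, applied to (a) and (b).
\item If a $G$-spectrum $Z$ is \emph{free}, meaning that $Z\otimes EG_+\simeq Z$, then $Z^H\simeq Z_{hH}$ for all $H\le G$, naturally in $Z$ \cite[\S II.7]{LMS86}.
\end{enumerate}
\end{rec}

Restriction along $D_{2p^{n-1}}\subset D_{2p^n}$ preserves $E\Gamma$, smash products, and internal homs. It commutes with $j^*$, $j_*$, $\Phi$, and $i_*$, and with the units of the two adjunctions. We use the same names for the induced functors on the limits
\[ \cG=\Sp^{D_{2p^\infty}}=\lim_n\cG_n,\qquad \cB=\Fun_{C_2}(B^t_{C_2}\mu_{p^\infty},\underline{\Sp}^{C_2})\simeq\lim_n\cB_n. \]
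In particular, $\Phi$ is an endofunctor of $\cG$.

\begin{dfn}
The \emph{parametrized Tate construction} is the functor
\[ t=(-)^{\tp}=j^*\Phi j_*\colon\cB_n\to\cB_{n-1}, \]
and also the induced endofunctor of $\cB$. The unit $X\to j_*j^*X$ induces a natural map $\beta\colon j^*\Phi X\to t j^*X$.
\end{dfn}

Quigley and Shah also describe $t$ as the cofiber of a parametrized norm map. Their functor $\UR$ is defined through the formula above, which is the only one that we need.

\section{Two theories of real $p$-cyclotomic spectra}\label{sec:theories}

This section defines the objects in Thm.~\ref{thm:intro}, following \cite[\S\S7--8]{QS19}.

\begin{dfn}\label{dfn:theories}
Let $\RCyc_p^{\gen}=\Eq(\Phi,\id_{\cG})$, with objects $(X,\alpha\colon\Phi X\simeq X)$. Let $\RCyc_p$ be the lax equalizer of $\id_{\cB}$ and $t$, with objects $(b,\varphi\colon b\to tb)$. The forgetful functor is
\[ \UR(X,\alpha)=\bigl(j^*X,\ j^*X\xrightarrow{\alpha^{-1}}j^*\Phi X\xrightarrow{\ \beta\ }tj^*X\bigr). \]
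\end{dfn}

\begin{cnstr}[Trivial structures]
Write $\pi^*$ for inflation along $\pi$, on both $\cG$ and $\cB$, so that $j^*\pi^*\simeq\pi^*j^*$. Its right adjoint is $\Psi=\Psi^{\mu_p}$ on $\cG$ and $(-)^{\hp}$ on $\cB$. Passing to right adjoints gives $(-)^{\hp}\simeq j^*\Psi j_*$. Likewise, $\Phi\pi^*\simeq\id$ gives $\Psi i_*\simeq\id$, and hence a map $\nu\colon\Psi\to\Psi i_*\Phi\simeq\Phi$. The canonical map $b^{\hp}\to tb$ is $j^*\nu j_*$.

Let $\infl\colon\Sp^{C_2}\to\cG$ be inflation, and let $\delta=j^*\infl$. The functor $\delta$ equips a $C_2$-spectrum with the trivial twisted action, and its right adjoint is $(-)^{\hinf}$. Using $\pi^*\infl\simeq\infl$, define
\[ \triv^{\gen}A=(\infl A,\ \Phi\,\infl A\simeq\infl A),\qquad \triv A=\bigl(\delta A,\ \delta A\to(\delta A)^{\hp}\to t\delta A\bigr). \]
The first map in the second formula is the unit of $\pi^*\dashv(-)^{\hp}$.
\end{cnstr}

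\begin{dfn}
The functors $\TCR^{\gen}(-,p)$ and $\TCR(-,p)$ are the right adjoints of $\triv^{\gen}$ and $\triv$, respectively.
\end{dfn}

These adjoints exist and are given by the usual formulas, as we now check. For $(X,\alpha)\in\RCyc_p^{\gen}$, let $F,R\colon\Psi^{\mu_{p^n}}X\to\Psi^{\mu_{p^{n-1}}}X$ be the inclusion of fixed points and the map induced by $\alpha\circ\nu$. For $b\in\cB$, let $\can$ be the map $b^{\hinf}\simeq(b^{\hp})^{\hinf}\to(tb)^{\hinf}$.

\begin{prp}\label{prp:formulas}
There are natural equivalences of $C_2$-spectra
\begin{align*}
\TCR^{\gen}(X,p)&\simeq\mathrm{fib}\bigl(\id-R\colon\lim\nolimits_F\Psi^{\mu_{p^n}}X\to\lim\nolimits_F\Psi^{\mu_{p^n}}X\bigr)=\lim\nolimits_{R,F}\Psi^{\mu_{p^n}}X,\\
\TCR(b,p)&\simeq\mathrm{fib}\bigl(\varphi^{\hinf}-\can\colon b^{\hinf}\to(tb)^{\hinf}\bigr).
\end{align*}
\end{prp}

\begin{proof}
Mapping spaces in a lax equalizer are equalizers of mapping spaces \cite[Prop.~II.1.5]{NS18}. Thus $\Map(\triv^{\gen}A,X)$ is the equalizer of the self-maps $\id$ and $f\mapsto\alpha\circ\Phi f$ of
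\[ \Map_{\cG}(\infl A,X)\simeq\Map(A,\lim\nolimits_F\Psi^{\mu_{p^n}}X). \]
By adjunction, applying $\Phi$ to $f$ corresponds to composing with the unit $X\to i_*\Phi X$. The second self-map is therefore induced by $R$.

Similarly, $\Map(\triv A,b)$ is the equalizer of two maps $\Map_{\cB}(\delta A,b)\to\Map_{\cB}(\delta A,tb)$. The first is composition with $\varphi$. The second sends $f$ to $\delta A\to(\delta A)^{\hp}\to b^{\hp}\to tb$, so it is induced by $\can$. All of this is natural in $A$, and the Yoneda lemma applies.
\end{proof}

\begin{lem}\label{lem:triv}
There is a natural equivalence $\UR\circ\triv^{\gen}\simeq\triv$.
\end{lem}

\begin{proof}
Put $Y=\infl A$, and let $\eta\colon Y\to\Psi\pi^*Y\simeq\Psi Y$ be the unit. Then $\nu\eta$ is the unit of the composite adjunction $\Phi\pi^*\dashv\Psi i_*$, so it is inverse to the structure equivalence $\Phi Y\simeq Y$. Naturality of $\nu$ gives a commutative diagram
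\[ \begin{tikzcd}
j^*Y\ar{r}{\eta} & j^*\Psi Y\ar{r}{\nu}\ar{d} & j^*\Phi Y\ar{d}{\beta}\\
& j^*\Psi j_*j^*Y\ar{r}{\nu} & j^*\Phi j_*j^*Y.
\end{tikzcd} \]
The upper route is the structure map of $\UR\triv^{\gen}A$. Since $j^*\pi^*\simeq\pi^*j^*$, the composite $j^*Y\to j^*\Psi j_*j^*Y$ is the unit of $\pi^*\dashv(-)^{\hp}$. So the lower route is the structure map of $\triv A$.
\end{proof}

\section{Comparison of the theories}\label{sec:comparison}

\subsection{Completeness with respect to an Euler class}

Throughout this subsection, $G=D_{2p^n}$ with $1\le n<\infty$. The following theorem takes the place of the dihedral Tate orbit lemma.

\begin{thm}\label{thm:complete}
If $X\in\Sp^G$ is underlying bounded below, then $X\otimes E\Gamma_+$ is $\lambda_1$-complete.
\end{thm}

We first treat the free case.

\begin{lem}\label{lem:free}
If $Z\in\Sp^G$ is free and underlying bounded below, then $Z$ is $\lambda_1$-complete.
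\end{lem}

\begin{proof}
The functors $(-)^H$ preserve limits and are jointly conservative, and each $S^{-k\lambda_1}\otimes Z$ is free. By Rec.~\ref{rec:facts}(d), it suffices to show that
\[ L(Z)=\lim_k\,(S^{-k\lambda_1}\otimes Z)_{hH} \]
vanishes for every $H\le G$ and every bounded below $Z\in\Fun(BG,\Sp)$.

Homotopy orbits preserve connectivity. So for fixed $k$, the spectrum $(S^{-k\lambda_1}\otimes Z)_{hH}$ is the limit over $m$ of $(S^{-k\lambda_1}\otimes\tau_{\le m}Z)_{hH}$. Exchanging the two limits gives $L(Z)\simeq\lim_mL(\tau_{\le m}Z)$. Since $L$ is exact and each $\tau_{\le m}Z$ is bounded, we may assume that $Z$ is the Eilenberg--Mac\,Lane spectrum of a $G$-module. Then $Z$ is a module over $H\ZZ$ with trivial action. It is now enough to show that $H\ZZ\otimes a_{n\lambda_1}$ is null as a map of $H\ZZ$-modules with $G$-action, for then any $n$ consecutive maps in the tower compose to zero.

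Let $\widetilde{\ZZ}$ be the $G$-module $\ZZ$ on which rotations act by $1$ and reflections by $-1$. The orientation of $\CC$ identifies $H\ZZ\otimes S^{\lambda_k}$ with $\Sigma^2H\widetilde{\ZZ}$, so $H\ZZ\otimes a_{\lambda_k}$ is a class $e_k\in H^2(G;\widetilde{\ZZ})$. The map $z\mapsto z^p$ is a $G$-map $S^{\lambda_k}\to S^{\lambda_{k+1}}$ of degree $p$ that fixes $0$ and $\infty$. Hence $e_{k+1}=pe_k$. The vector $1\in\lambda_n$ is fixed by $G$, so $p^ne_0=e_n=0$. The class of $H\ZZ\otimes a_{n\lambda_1}$ is therefore
\[ e_1^n=(pe_0)^n=(p^ne_0)\,e_0^{n-1}=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:complete}]
Let $E$ be a $G$-CW model for $E\Gamma$, and let $E^{\sing}$ be the subcomplex of points with nontrivial stabilizer. Consider the cofiber sequence
\[ X\otimes E^{\sing}_+\longrightarrow X\otimes E_+\longrightarrow X\otimes(E/E^{\sing}). \]
The pointed complex $E/E^{\sing}$ is built from free cells. So the third term is free and underlying bounded below, and it is $\lambda_1$-complete by Lem.~\ref{lem:free}. It remains to treat the first term.

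Every point of $E^{\sing}$ is fixed by exactly one reflection. Thus $E^{\sing}=\coprod_rE^r$, and we get a $G$-map from $E^{\sing}$ to the set of reflections, on which $G$ acts by conjugation. The centralizer of a reflection $r$ preserves the two eigenlines of $r$, so it lies in $\{\pm1,\pm r\}$. If $-1\in G$, then $p=2$ and $\pi(-1)=1$. In all cases, then, the centralizer acts on $\lambda_1$ through $\{1,\pi(r)\}$ and fixes a unit vector. Choosing such a vector for one reflection in each conjugacy class, we obtain a $G$-map
\[ E^{\sing}\longrightarrow\{\text{reflections in }G\}\longrightarrow S(\lambda_1). \]
Its graph is a section of the projection $E^{\sing}\times S(\lambda_1)\to E^{\sing}$. Hence $E^{\sing}_+\otimes a_{\lambda_1}$ is null. Every map in the tower $S^{-k\lambda_1}\otimes X\otimes E^{\sing}_+$ is then null, and its limit vanishes.
\end{proof}

\begin{cor}\label{cor:complete}
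If $b\in\cB_n$ is underlying bounded below, then $\Phi j_*b\in\cG_{n-1}$ is $\Gamma$-complete.
\end{cor}

\begin{proof}
Put $Y=j_*b$, and consider the cofiber sequence $Y\otimes E\Gamma_+\to Y\to i_*\Phi Y$. The first term is $\lambda_1$-complete by Thm.~\ref{thm:complete}. Every subgroup in $\Gamma$ fixes a nonzero vector of $\lambda_1$, so $S^{\infty\lambda_1}\otimes E\Gamma_+\simeq0$. Hence $Y\simeq F(E\Gamma_+,Y)$ is also $\lambda_1$-complete, and so is the third term. Since $\Phi$ is symmetric monoidal and $\Phi S^{\infty\lambda_1}\simeq S^{\infty\lambda}$, we get
\[ 0\simeq F(S^{\infty\lambda_1},i_*\Phi Y)\simeq i_*F(S^{\infty\lambda},\Phi Y). \]
As $i_*$ is fully faithful, $\Phi Y$ is $\lambda$-complete.
\end{proof}

\subsection{The comparison at finite level}

Let $\cG_n^+\subset\cG_n$ and $\cB_n^+\subset\cB_n$ be the full subcategories of underlying bounded below objects. For $n\ge1$, let
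\[ \cE_n=\cB_n^+\times_{t,\,\cB_{n-1},\,\mathrm{ev}_1}\Ar(\cB_{n-1}) \]
be the $\infty$-category of triples $(b,c,\,c\to tb)$. Let $s\colon\cE_n\to\cB_n$ and $q\colon\cE_n\to\cB_{n-1}$ send a triple to $b$ and to $c$, respectively. Define
\[ \gamma\colon\cG_n^+\to\cE_n,\qquad\gamma(X)=(j^*X,\ j^*\Phi X,\ \beta). \]
Then $s\gamma=j^*$ and $q\gamma=j^*\Phi$. These functors and identifications commute with restriction in $n$.

\begin{prp}\label{prp:finite}
For $n\ge1$, the following square is a pullback of $\infty$-categories:
\[ \begin{tikzcd}
\cG_n^+\ar{r}{\Phi}\ar{d}[swap]{\gamma} & \cG_{n-1}\ar{d}{j^*}\\
\cE_n\ar{r}{q} & \cB_{n-1}.
\end{tikzcd} \]
\end{prp}

\begin{proof}
By Rec.~\ref{rec:facts}(c), $\cG_n^+$ is the $\infty$-category of triples $(b,Z,\,Z\to\Phi j_*b)$ with $b\in\cB_n^+$ and $Z\in\cG_{n-1}$. The pullback is the $\infty$-category of triples $(b,Z,\,j^*Z\to j^*\Phi j_*b)$, and the comparison functor applies $j^*$ to the arrow. By Cor.~\ref{cor:complete}, the map
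\[ j^*\colon\Map(Z,\Phi j_*b')\longrightarrow\Map(j^*Z,j^*\Phi j_*b') \]
is an equivalence for all $Z\in\cG_{n-1}$ and $b'\in\cB_n^+$. This gives essential surjectivity. It also gives full faithfulness, because on either side the space of maps between two triples is the fiber product of $\Map(b,b')$ and $\Map(Z,Z')$ over the corresponding displayed space.
\end{proof}

\subsection{Fixed points of a contraction}

\begin{lem}\label{lem:contraction}
Let $\cdots\xrightarrow{r}Z_1\xrightarrow{r}Z_0$ be a tower of spaces with $Z_0$ contractible, and let $Z$ be its limit. Let $\rho_n\colon Z_{n-1}\to Z_n$, for $n\ge1$, be a map of towers, and let $\rho\colon Z\to Z$ be the induced map. Then $\Fix(\rho)$ is contractible.
\end{lem}

\begin{proof}
For any maps $f\colon P\to Q$ and $g\colon Q\to P$, we have $\Fix(gf)\simeq\Fix(fg)$. Indeed, both are equivalent to the space of quadruples $(x,\,y,\,fx\simeq y,\,gy\simeq x)$.

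The map $\rho$ is the limit of the self-maps $\rho_nr$ of $Z_n$. Limits commute, so $\Fix(\rho)\simeq\lim_{n\geq1}\Fix(\rho_nr)$, and it suffices to show that each term is contractible. By the first paragraph, $\Fix(\rho_nr)$ is equivalent to the fixed point space of the self-map $r\rho_n$ of $Z_{n-1}$. For $n=1$ this is contractible because $Z_0$ is. For $n>1$ we have $r\rho_n\simeq\rho_{n-1}r$, and we conclude by induction.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{thm}\label{thm:main}
The functor $\UR\colon\RCyc_p^{\gen}\to\RCyc_p$ restricts to an equivalence between the full subcategories of underlying bounded below objects.
\end{thm}

\begin{proof}
Put $\cG^+=\lim_n\cG_n^+$ and $\cE=\lim_n\cE_n$, and consider the map of parallel pairs
\[ \begin{tikzcd}[column sep=large]
\cG^+\ar[shift left]{r}{\mathrm{incl}}\ar[shift right]{r}[swap]{\Phi}\ar{d}[swap]{\gamma} & \cG\ar{d}{j^*}\\
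\cE\ar[shift left]{r}{s}\ar[shift right]{r}[swap]{q} & \cB.
\end{tikzcd} \]
The equalizer of the top row is the underlying bounded below part of $\RCyc_p^{\gen}$. The equalizer of the bottom row consists of the data $(b,\,c,\,c\to tb,\,b\simeq c)$, so it is the underlying bounded below part of $\RCyc_p$. By Def.~\ref{dfn:theories}, the induced functor on equalizers is $\UR$.

A functor is an equivalence if it induces an equivalence on $\Map(K,-)$ for $K=\Delta^0$ and $K=\Delta^1$. Fix such a $K$, and apply $\Map(K,-)$ to every $\infty$-category in sight, without changing notation. This preserves limits, including the pullbacks of Prop.~\ref{prp:finite}. We now have a diagram of spaces, and we must show that the map of equalizers has contractible fibers.

A point of the lower equalizer is a point $\varepsilon=(\varepsilon_n)_{n\ge1}$ of $\cE$ together with a path from $q\varepsilon$ to $s\varepsilon$. Write $s\varepsilon=(b_n)_{n\ge0}$, so that the path is a compatible family of paths $q\varepsilon_n\simeq b_{n-1}$. Define towers of spaces
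\[ A_n=\mathrm{fib}_{\varepsilon_n}(\gamma\colon\cG_n^+\to\cE_n),\qquad Z_n=\mathrm{fib}_{b_n}(j^*\colon\cG_n\to\cB_n), \]
with limits $A$ and $Z$. The inclusion, and the functor $\Phi$ together with the given paths, induce maps of towers
\[ u_n\colon A_n\to Z_n,\qquad v_n\colon A_n\to Z_{n-1}. \]
Since limits commute, the fiber in question is the equalizer of the resulting maps $u,v\colon A\to Z$.

Each $v_n$ is an equivalence by Prop.~\ref{prp:finite}. So $\rho_n=u_nv_n^{-1}\colon Z_{n-1}\to Z_n$ is a map of towers, and $\Eq(u,v)\simeq\Fix(\rho)$. The space $Z_0$ is contractible because $j^*\colon\cG_0\to\cB_0$ is an equivalence. By Lem.~\ref{lem:contraction}, $\Fix(\rho)$ is contractible.
\end{proof}

\begin{cor}\label{cor:TCR}
If $X\in\RCyc_p^{\gen}$ is underlying bounded below, then the canonical map $\TCR^{\gen}(X,p)\to\TCR(\UR X,p)$ is an equivalence. Consequently, there is a natural fiber sequence of genuine $C_2$-spectra
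\[ \lim\nolimits_{R,F}\Psi^{\mu_{p^n}}X\longrightarrow(j^*X)^{\hinf}\xrightarrow{\ \varphi^{\hinf}-\can\ }\bigl((j^*X)^{\tp}\bigr)^{\hinf}. \]
\end{cor}

\begin{proof}
The canonical map is the mate of the equivalence of Lem.~\ref{lem:triv}. On $\Map(A,-)$ it induces
\[ \UR\colon\Map(\triv^{\gen}A,X)\longrightarrow\Map(\UR\triv^{\gen}A,\UR X). \]
By Thm.~\ref{thm:main}, this is an equivalence whenever $A$ is underlying bounded below. The objects $A=\Sigma^m(C_2/H)_+$, for $m\in\ZZ$ and $H\le C_2$, have this property, and they detect equivalences in $\Sp^{C_2}$. The fiber sequence now follows from Prop.~\ref{prp:formulas}.
\end{proof}

\begin{rem}
The same argument applies with $\mu_{p^n}$ in place of $D_{2p^n}$. In that case $E^{\sing}$ is empty, and one recovers the $p$-typical comparison theorem of Nikolaus and Scholze.
\end{rem}

\end{document}
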